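\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\E}{\mathbf E}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\paragraph}[1]{\medskip \noindent {\bf{#1}}}
\newcommand{\qed}{\mbox{}\hspace*{\fill}\nolinebreak\mbox{$\rule{0.6em}{0.6em}$}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\bf Proof:}}{$\qed$\par}

\begin{document}
\title{Optimal Learning in Dominant Strategies\\ for Hybrid Keyword Search Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A search engine learns the click probability of an advertisement by showing it, and the advertiser may hold a private belief about what will be learned. The socially optimal way to learn is the Gittins index policy. Known auctions that implement this policy either limit how far ahead advertisers look, or are truthful only when all rivals are truthful and hold correct beliefs. We show that the policy can be implemented in dominant strategies. We modify the hybrid auction of Goel and Munagala so that the winner pays a geometric average of the bids with which her rivals win later. We prove the following:
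\begin{enumerate}
\item Bidding an index is optimal for a fully forward-looking advertiser with any private prior, whatever bidding plans her rivals submit and whatever clicks they receive.
\item With per-impression bids the outcome is socially optimal, subject to a cap on impressions whose cost can be made arbitrarily small. The auction is deterministic, needs no knowledge of the priors, and charges only winners, never more than their bids. With entry fees the cap can be removed.
\item If the advertisers share the auctioneer's prior but are less patient, a suitable per-click conversion rate restores social optimality.
\item A constant fraction of the welfare must be lost if discounting is not geometric, if there are two slots, or if rivals with private signals may react to one's bids. With any number of identical slots, a fraction $1-1/e$ can be kept.
\end{enumerate}
\end{abstract}

\section{Introduction}
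\label{sec:intro}

The click-through rate (CTR) of a new advertisement is uncertain, so each impression produces information as well as clicks. Allocating a slot over time is therefore a multi-armed bandit problem, and discounted welfare is maximized by always showing the advertisement with the highest Gittins index~\cite{gittins}. The index depends on the advertiser's value and on her prior, and both are private. Can an auction run this policy and still give every advertiser a dominant strategy, as the second-price auction does for a single impression?

Goel and Munagala~\cite{gm} took up this question. Their hybrid auction accepts both per-impression and per-click bids, and they proposed a {\em bidding index} strategy for it. This strategy is dominant for {\em semi-myopic} advertisers, who ignore everything that happens after they next lose the slot. They showed that it is socially optimal in several special cases, and asked for a general theorem covering them. Two other approaches have been studied extensively:
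\begin{enumerate}
\item Dynamic versions of VCG~\cite{athey,bapna,pivot,cps}, notably the dynamic pivot mechanism of Bergemann and V\"alim\"aki, are efficient with fully forward-looking bidders. However, truth-telling is only an equilibrium: it is a best response when the rivals are truthful and their outcomes follow their models. The same holds for the revenue-optimal variant in~\cite{kln}. Moreover, the prices are computed from the rivals' entire models. Kleinberg, Waggoner and Weyl~\cite{kww} argue that this is impractical, in part because most of what a bidder reports has no effect on her own outcome. In a search model they analyze the Dutch auction instead, which is approximately efficient.
\item Prior-free bandit mechanisms~\cite{bks,bss,dk} are truthful for every realization of the clicks. They make no use of beliefs, and aim at low regret rather than optimal learning. For two advertisers, the deterministic ones must separate exploration from exploitation~\cite{bss}.
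\end{enumerate}

A small example shows the difficulty. Let the discount factor be $\gamma\in(0,1)$. Advertiser $A$ values a click at $1$ and believes that his CTR is $0$ or $1$ with equal probability. His Gittins index is $g=1/(2-\gamma)$. Advertiser $B$ has CTR $1$ and a value slightly above $g$, so she should hold the slot forever. She pays $g$ per round under second-price rules, and $1/2$ per round in the pivot mechanism. Suppose she is confident that $A$'s advertisement will fail. Then in both auctions she gains by underbidding: she gives up one round, lets $A$ fail, and keeps the slot for free.

In this paper we remove this incentive by pricing an impression with the bids that the rivals {\em actually go on to make}. If $A$ fails, then $B$'s price turns out to be about $(1-\gamma)g$, whether $A$ is shown before her or after her. She has no reason to hasten the experiment.

\subsection{Our results}

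Section~\ref{sec:scheme} defines the {\em trailing-price auction} and the model. The model contains that of~\cite{gm}, and also allows private signals such as sales.

\paragraph{Forward-looking advertisers.}
Our main result (Theorem~\ref{thm:main}) is that the bidding index strategy maximizes an advertiser's total discounted utility. This holds for every private prior, every discount factor and every auctioneer index. It holds even if she knows all the future clicks and signals of her rivals, and however they turn their own observations into bids. In the model of~\cite{gm}, where bidding plans can be submitted in advance, the strategy is therefore dominant. With private signals it is an equilibrium that remains one after the rivals' futures are revealed.

\paragraph{Social optimality.}
With per-impression bids the auction runs the Gittins policy exactly, subject to a cap of $L$ impressions per advertiser (Theorem~\ref{thm:social}). With $n$ advertisers in the model of~\cite{gm}, the cap costs at most a fraction $n\gamma^L$ of the welfare. The auctioneer receives one number per impression and needs no model of any bidder, yet earns the expected revenue of the pivot mechanism. The same theorem contains all the optimality results of~\cite{gm} for the bidding index, and extends their two shared-prior cases to every intermediate degree of patience. Entry fees give the exact uncapped optimum (Theorem~\ref{thm:fee}), but any such mechanism must give up either safe participation or freedom from subsidies (Theorem~\ref{thm:cap}). To our knowledge, no dominant-strategy implementation of the Gittins policy with private priors was known before.

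\paragraph{Limits and multiple slots.}
Theorem~\ref{thm:limits} shows that the hypotheses are needed. Among strictly decreasing discount sequences, our incentive guarantee is compatible with optimal learning only for geometric ones. It is incompatible with optimal learning on two slots, and it cannot be extended to rivals who have private signals and react to the timing of their impressions. For identical slots we obtain a fraction $1-1/e$ of the optimum (Theorem~\ref{thm:multi}).

\medskip
The main tool we borrow is the {\em prevailing charge} in Weber's proof of the index theorem~\cite{weber}, which is the running minimum of an arm's index. It was brought to auctions in~\cite{kww}. Our contribution is to compute VCG prices as if the rivals' rewards were their realized prevailing charges, and to show that this makes the incentives independent of any belief about the rivals.

\section{The Trailing-Price Auction Scheme}
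\label{sec:scheme}

There are $n$ advertisers and one slot, which is allocated in rounds $t=0,1,\ldots$. As in~\cite{gm}, the auctioneer announces for each advertiser an {\em auctioneer index} $q\in[0,1]$, a function of her past clicks that converts per-click bids into per-impression terms. Setting $q=0$ turns per-click bidding off. The auctioneer also announces a cap $L$. Advertiser $j$ has discount factor $\gamma_j$.
\begin{enumerate}
\item Each advertiser submits a bid at the start, and a new bid after each of her impressions. A bid $(m,c)$ offers $m\ge0$ per impression or $c\ge0$ per click, and its {\em effective bid} is $\max(m,cq)$. Her {\em standing bid} is the smallest effective bid she has made so far. It becomes $0$ after her $L$-th impression.
\item In each round the highest standing bid wins, with ties broken by a fixed order on the advertisers. The auction ends when all standing bids are $0$.
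\item Suppose $j$ wins a round. Let $y_0,y_1,\ldots$ be the standing bids with which {\em other} advertisers win the later rounds, in order, padded with zeros. The price of her impression is
\[
\pi=(1-\gamma_j)\sum_{i\ge0}\gamma_j^{\,i}\,y_i .
\]
If her current bid has $m\ge cq$, she is charged $\pi$. Otherwise she is charged $\pi/q$ if the impression is clicked.
\end{enumerate}
Winning standing bids never increase over time, so $\pi$ lies between $0$ and the winner's standing bid. Hence she is charged at most $m$ per impression or $c$ per click. When $\gamma_j=0$ (we take $0^0=1$), the price is the second highest standing bid.

\subsection{Time Horizon and Settlement}

Welfare is discounted by a global factor $\gamma\in[0,1)$. Advertiser $j$ is risk-neutral and discounts by $\gamma_j\in[0,1)$, which the auctioneer knows. The basic case is $\gamma_j=\gamma$.

Each charge is dated at the round of its impression, although for $\gamma_j>0$ the amount is known only later, at the latest when the auction ends within $nL$ rounds. To implement this, the winner pays her bid at once, and the excess is later refunded with interest at rate $1/\gamma_j-1$. We thus assume that money can be moved over time at the rate at which the advertiser discounts it.

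\subsection{Advertiser Model}

The experience of an advertiser is a random path $h_0,h_1,\ldots$ in a countable tree. The {\em history} $h_s$ records what she has observed in her first $s$ impressions: her clicks, and possibly private signals. At history $h$, her next impression is clicked with probability $p(h)$ and has expected value $r(h)$, where $0\le r(h)\le\bar v\,p(h)$ for some constant $\bar v$. The law of the path and the function $r$ are her private information. As usual in bandit problems, the paths of different advertisers are independent, and a path does not depend on the rounds in which the impressions occur.

The model of~\cite{gm} is the following special case, which we call the {\em click model}. The advertiser has a value $v$ per click and a prior on her CTR. Her history is her record of clicks, $p(h)$ is the posterior mean, and $r(h)=v\,p(h)$.

A strategy is a {\em plan} if its bids depend only on the advertiser's own history and her private randomness. Otherwise it is {\em reactive}. A mechanism is {\em robustly truthful} if each advertiser's prescribed strategy maximizes her expected utility, among all her strategies, for all plans of the rivals and for every realization of their paths. The expectation is only over her own path and any randomness of the mechanism.

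In the click model the auctioneer sees every history. He can therefore collect plans in advance, for instance in the form of a value and a prior, and bid on the advertisers' behalf. Every strategy is then a plan, and a robustly truthful strategy is a dominant strategy in the usual sense.

\subsection{The Bidding Index and the Gittins Index}

Fix an advertiser and write $\beta=\gamma_j$. Let $\kappa(h)=1$ if $q(h)\le p(h)$, and $\kappa(h)=p(h)/q(h)$ otherwise. An impression at price $\mu$ costs her $\mu\kappa(h)$ in expectation under the cheaper form of payment. Note that $r\le\bar v\kappa$.

Suppose that from history $h$ she may buy consecutive impressions at a fixed price $\mu\ge0$, until she chooses to stop or reaches the cap. Her optimal expected discounted gain $V(h,\mu)$ is $0$ at the cap, and elsewhere satisfies
\[
V(h,\mu)=\max\{0,C(h,\mu)\},\qquad C(h,\mu)=r(h)-\mu\kappa(h)+\beta\,\E[V(h',\mu)],
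\]
where $h'$ is the next history. The function $C(h,\cdot)$ is continuous and non-increasing, with $C(h,0)\ge0\ge C(h,\bar v)$. The {\em bidding index} is
\[
W(h)=\min\{\mu\ge0: C(h,\mu)\le0\},
\]
with $W=0$ at the cap. The {\em index strategy} bids $(W(h),0)$ if $q(h)\le p(h)$, and $(0,W(h)/q(h))$ otherwise. Its effective bid is $W(h)$, and it selects the cheaper form of payment. Apart from the cap, it is equivalent to the strategy of~\cite{gm}. The same definitions apply when $L=\infty$.

The {\em Gittins index} $G(h)$ is $W(h)$ computed with $\beta=\gamma$ and $\kappa\equiv1$. We use the index theorem~\cite{gittins,weber,whittle80}: for independent arms with countably many states and bounded rewards, any policy that always plays an arm of highest Gittins index maximizes the expected discounted reward.

\begin{lemma}
\label{lem:stop}
Any stopping rule that continues only where $W\ge\mu$, and stops only where $W\le\mu$, attains $V(h,\mu)$. Further, let $h=h_0,h_1,\ldots$ be the path from $h$, and let $\tau(\lambda)$ be the first $s$ with $W(h_s)\le\lambda$. Then
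\begin{equation}
\label{eq:slope}
V(h,\mu)=\int_\mu^\infty\E\Big[\sum_{s<\tau(\lambda)}\beta^s\kappa(h_s)\Big]\,d\lambda .
\end{equation}
\end{lemma}
\begin{proof}
By continuity $C(h,W(h))=0$. So $C\ge0$ where $W\ge\mu$, and $C\le0$ where $W\le\mu$. The rule therefore always attains the maximum in the recursion for $V$, and is optimal because gains are bounded and discounted.

The function $V(h,\cdot)$ is a supremum of affine functions, one for each stopping rule. The one for $\tau(\lambda)$ attains the supremum at $\lambda$, so its slope is a subgradient there. This slope is minus the integrand in~\eqref{eq:slope}, and $V(h,\lambda)=0$ for $\lambda\ge\bar v$.
\end{proof}

\section{Forward-Looking Advertisers}
\label{sec:forward}

\subsection{Truthfulness}

We show that the whole auction, as seen by one advertiser, is a weighted sum of fixed-price stopping problems. The weights and prices are beyond her control, and the index strategy solves all of these problems at once.

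\begin{theorem}
\label{thm:main}
For every auctioneer index and all discount factors, the index strategy is robustly truthful in the trailing-price auction. In particular, it is a dominant strategy in the click model with plans submitted in advance.

Moreover, suppose $\gamma_j>0$ and $\kappa>0$ everywhere. Then any deterministic plan whose standing bids differ from those of the index strategy with positive probability is strictly worse against some rival.
\end{theorem}
\begin{proof}
Fix advertiser $j$ and let $\beta=\gamma_j$. Fix the rivals' plans, paths and randomness. Let $a_0\ge a_1\ge\cdots$ be the winning standing bids in the auction run without $j$, padded with zeros. We call these the {\em entries}. The presence of $j$ delays the entries but does not change them or their order. Since $j$ wins at most $L$ rounds, every positive entry is eventually served.

Say that a positive entry {\em beats} a bid $b$ of $j$ if it exceeds $b$, or equals $b$ and its owner precedes $j$ in the tie-breaking order. The entries that beat $b$ form a prefix of the list. Let $N(b)$ be its length.

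Consider any strategy of $j$, which may be reactive and may depend on the whole list. Fix her private randomness. Everything she has observed before impression $s$ is then a function of $h_s$, and hence so is her standing bid $b_s$ for that impression. We have $b_0\ge b_1\ge\cdots\ge b_L=0$. If $b_s>0$, impression $s$ comes after her $s$ earlier impressions and after exactly the entries that beat $b_s$. Its round and its price are therefore
\[
t_s=s+N(b_s),\qquad \pi_s=(1-\beta)\sum_{i\ge0}\beta^i a_{N(b_s)+i}.
\]
Neither depends on the outcome of the impression or on her later bids. It follows that
\begin{equation}
\label{eq:layers}
\beta^{t_s}=\beta^s\sum_{i\ge N(b_s)}(1-\beta)\beta^i,\qquad
\beta^{t_s}\pi_s=\beta^s\sum_{i\ge N(b_s)}(1-\beta)\beta^i a_i .
\end{equation}

Let $\tau_i$ be the first $s$ at which $b_s$ is zero or is beaten by entry $i$. This is a stopping time of her own path. Since $b_s$ is non-increasing, $s<\tau_i$ holds exactly when $b_s>0$ and $N(b_s)\le i$. Given $h_s$, her expected charge for impression $s$ is at least $\kappa(h_s)\pi_s$. By~\eqref{eq:layers}, her expected utility $U$ satisfies
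\begin{align}
U&\le\E\sum_{s:\,b_s>0}\beta^{t_s}\big(r(h_s)-\kappa(h_s)\pi_s\big)\nonumber\\
&=\sum_{i\ge0}(1-\beta)\beta^i\;\E\sum_{s<\tau_i}\beta^s\big(r(h_s)-a_i\kappa(h_s)\big)
\;\le\;\sum_{i\ge0}(1-\beta)\beta^i\,V(h_0,a_i).
\label{eq:key}
\end{align}
The last expression does not depend on her strategy.

Now let her use the index strategy. The first inequality is tight because she selects the cheaper form of payment. Also $b_s=\min_{u\le s}W(h_u)$, so $\tau_i$ is the first $s$ at which $W(h_s)$ is zero or is beaten by entry $i$. Thus $W(h_s)\ge a_i$ for $s<\tau_i$, and $W(h_{\tau_i})\le a_i$. By Lemma~\ref{lem:stop}, the second inequality is tight for every $i$. This proves optimality.

For the last claim, take a history $h_s$ of positive probability at which the two standing bids first differ. Choose $\mu$ strictly between them, and let a single rival bid $\mu$ once and $0$ afterwards. The common earlier standing bids exceed $\mu$, so $\tau_0\ge s$ at this history. If the plan has the lower standing bid, then $\tau_0$ stops although $W(h_s)>\mu$, where $C(h_s,\mu)>0$. If it has the higher one, then $W(h_s)<\mu$, and $\tau_0$ continues although $C(h_s,\mu)<0$; here we use that $\kappa>0$ makes $C$ strictly decreasing. In both cases the term $i=0$ of~\eqref{eq:key} falls strictly below its bound.
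\end{proof}

\paragraph{Discussion.}
Summing the second identity in~\eqref{eq:layers} over $s$ gives
\begin{equation}
\label{eq:vcg}
\sum_{s:\,b_s>0}\beta^{t_s}\pi_s=\sum_{i\ge0}\big(\beta^i-\beta^{i+\tau_i}\big)a_i .
\end{equation}
A positive entry $i$ would be served in round $i$ without $j$, and is served in round $i+\tau_i$ with her. So she pays for the delay she causes, valued at the rivals' standing bids. The pivot mechanism values the same delay by the rivals' expected rewards, which only makes sense to her if she trusts their models. The cap ensures that every entry is eventually observed. This is how we avoid the obstacle found in~\cite{bss,dk}, that truthful prices may depend on clicks that never get a chance to occur.

\subsection{Participation}

The index strategy is safe even against reactive rivals. The reason is Weber's observation~\cite{weber} that paying the prevailing charge is a fair game.

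\begin{lemma}
\label{lem:fair}
Suppose $j$ uses the index strategy and the rivals use arbitrary strategies. Let $t_s$ be the round of her impression $s$. Then, summing over the impressions she receives,
\[
\E\sum_s\gamma_j^{t_s}\big(r(h_s)-b_s\kappa(h_s)\big)=0 .
\]
Consequently her expected utility is non-negative.
\end{lemma}
\begin{proof}
Divide her impressions into maximal runs on which her standing bid is constant. A run starts at a history $h$ with $W(h)=\mu$, where $\mu>0$ is the new standing bid, and lasts while $W\ge\mu$. No other standing bid changes while she is winning, so the run occupies consecutive rounds. Condition on everything that happens before the run starts. By Lemma~\ref{lem:stop}, the expected discounted sum of $r-\mu\kappa$ over the run is $V(h,\mu)=0$. Adding over the runs gives the identity. Finally, every price is at most $b_s$, so her expected charge for impression $s$ is at most $b_s\kappa(h_s)$.
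\end{proof}

\section{Social Optimality}
\label{sec:social}

Let $\OPT$ be the largest expected discounted welfare of any policy that knows all the advertisers' models and observes all their histories. Let $\OPT_L$ be the same quantity under the cap.

\subsection{The Bidding Index with a Cap}

An advertiser with $\gamma_j<\gamma$ explores too little on her own. The auctioneer can correct this by converting her per-click bids at a generous rate. Suppose that, in the click model, she shares the auctioneer's prior. Let $g(h)$ be her Gittins index for value $v=1$, and let $V$ be her stopping value for $v=1$. Working backwards from the cap, define the {\em calibrated index}
\begin{equation}
\label{eq:calibrated}
q(h)=\frac{p(h)\,g(h)}{p(h)+\gamma_j\,\E[V(h',g(h))]},
\end{equation}
with $q(h)=0$ if $p(h)=0$. The right side involves $q$ only at later histories, and does not involve her private value.

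\begin{theorem}
\label{thm:social}
Index bidding achieves welfare exactly $\OPT_L$ if each advertiser satisfies one of the following:
\begin{enumerate}
\item $\gamma_j=\gamma$ and $q\le p$ (for example $q=0$). Her prior and signals are arbitrary.
\item She is certain of her CTR, so that $r$ is constant, and $q\le p$. Her discount factor is arbitrary.
\item She shares the auctioneer's prior in the click model, $\gamma_j\le\gamma$, and $q$ is the calibrated index.
\end{enumerate}
Further, $\OPT_L\ge\OPT-\gamma^L\bar v/(1-\gamma)$. In the click model, $\OPT_L\ge(1-n\gamma^L)\,\OPT$.
\end{theorem}
\begin{proof}
We first show that $W=G$. In the first case this is the definition of $G$. In the second case both indices equal the constant $r$ before the cap.

In the third case both indices scale with $v$, so take $v=1$. We show by backward induction that $W=g$ and $p\le q\le g$. If $p(h)=0$, the CTR is surely $0$ and all these quantities vanish, so let $p(h)>0$. Let $V^*$ be the stopping value with discount factor $\gamma$ and $\kappa\equiv1$. By induction, the stopping times $\tau(\lambda)$ from $h'$ are the same for $V$ and $V^*$. Since $\gamma_j\le\gamma$ and $\kappa\le1$, equation~\eqref{eq:slope} gives $V(h',\cdot)\le V^*(h',\cdot)$. The denominator $D$ in~\eqref{eq:calibrated} therefore satisfies
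\[
p(h)\le D\le p(h)+\gamma\,\E[V^*(h',g(h))]=g(h).
\]
Hence $p(h)\le q(h)\le g(h)\le1$, and $\kappa(h)=D/g(h)>0$. This gives $C(h,g(h))=D-g(h)\kappa(h)=0$. As $C(h,\cdot)$ is strictly decreasing, $W(h)=g(h)$.

Next, an advertiser can lose the slot only just after her standing bid strictly decreases. So the standing bid of every waiting advertiser equals her current Gittins index. The winner's index is at least her standing bid, and hence is the highest. The auction ends only when all the indices are zero and no value remains. By the index theorem, the welfare is $\OPT_L$.

Finally, the first $L$ rounds of an optimal uncapped policy respect the cap, and each later round has expected value at most $\bar v$. In the click model, the expected value of any round is also at most $\sum_j v_jp_j(h_0)$. This is at most $n(1-\gamma)\OPT$, because always showing $j$ yields $v_jp_j(h_0)/(1-\gamma)$.
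\end{proof}

\medskip
In the click model, a cap of $L\ge\ln(n/\epsilon)/(1-\gamma)$ thus loses at most a fraction $\epsilon$ of the welfare. The calibrated index is the Gittins index when $\gamma_j=0$, and the posterior mean when $\gamma_j=\gamma$. These endpoints are the two shared-prior cases of~\cite{gm}.

\paragraph{Revenue.}
Suppose all advertisers are in the first case, so that $\kappa\equiv1$. Summing Lemma~\ref{lem:fair} over the advertisers gives
\begin{equation}
\label{eq:welfare}
\text{expected welfare}=\E\sum_t\gamma^t\cdot(\text{winning standing bid in round }t).
\end{equation}
Applied without $j$, this shows that $\E\sum_i\gamma^ia_i$ is the optimal welfare $\OPT_L^{-j}$ of her rivals. By Lemma~\ref{lem:fair} and~\eqref{eq:vcg}, her expected utility is
\[
\E\Big[\sum_s\gamma^{t_s}b_s+\sum_i\gamma^{i+\tau_i}a_i\Big]-\E\sum_i\gamma^ia_i=\OPT_L-\OPT_L^{-j}.
\]
This is her marginal contribution, which is also her utility in the pivot mechanism~\cite{pivot} for the capped problem. The two mechanisms have the same welfare, and therefore the same expected revenue.

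\subsection{Removing the Cap}

Without a cap, some entries may never be observed. The {\em fee auction} avoids needing them. It sets $L=\infty$ and $q=0$, allocates as before, and asks each advertiser to report her model at the start. Advertiser $j$ pays an entry fee equal to $\OPT^{-j}$, computed from her rivals' reports. She pays nothing when she wins. In each round that she loses, she is paid the winning standing bid. This resembles the sequential VCG schemes of Cavallo, Parkes and Singh~\cite{cps}, with standing bids in place of reported rewards.

\begin{theorem}
\label{thm:fee}
Let $\gamma_j=\gamma$ for all $j$. In the fee auction, reporting one's true model and using the index strategy is robustly truthful, and achieves welfare exactly $\OPT$. When all advertisers do so, each has non-negative expected utility and non-negative expected payment.
\end{theorem}
\begin{proof}
Define the entries as in Theorem~\ref{thm:main}. Now $N(b)$ and $\tau_i$ may be infinite, and we set $\gamma^\infty=0$. Identities~\eqref{eq:layers} and~\eqref{eq:vcg} still hold, with $\pi_s$ defined from the entries. Advertiser $j$ receives $\sum_i\gamma^{i+\tau_i}a_i$, which by~\eqref{eq:vcg} equals $\sum_i\gamma^ia_i-\sum_s\gamma^{t_s}\pi_s$. Her utility is thus the middle expression in~\eqref{eq:key}, plus $\sum_i\gamma^ia_i$, minus the fee. She cannot affect these last two terms, so the index strategy is optimal as before.

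The welfare is $\OPT$ by the argument of Theorem~\ref{thm:social}. With truthful rivals, the fee equals $\E\sum_i\gamma^ia_i$ by~\eqref{eq:welfare}. Her expected payment is then the expectation of~\eqref{eq:vcg}, and her expected utility is $\OPT-\OPT^{-j}$. Both are non-negative.
\end{proof}

\medskip
In the fee auction an advertiser can lose money when her rivals do worse than they predicted. Short of subsidies, this cannot be avoided.

\begin{theorem}
\label{thm:cap}
Let $\gamma_j=\gamma\in(0,1)$ in the click model. Suppose a robustly truthful mechanism always achieves $\OPT$, and gives a truthful advertiser non-negative expected utility for every realization of her rivals' clicks. Then on some instance, with everyone truthful, some advertiser's expected payment is negative.
\end{theorem}
\begin{proof}
Take $A$ and $B$ from Section~\ref{sec:intro}, and let $z$ be the value of $B$. If $z>g$, then $A$ is never shown, so $B$'s expected discounted payment $P$ does not depend on $A$'s true CTR. If $0<z<g$, then $A$ is shown first. He keeps the slot if his CTR is $1$, and otherwise $B$ gets it from round $1$ on. Let $P_1$ and $P_0$ be her payments in these two cases. By truthfulness, none of the three payments varies with $z$ within its range. Letting $z$ approach $g$ from both sides, truthfulness against each CTR gives
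\[
\frac{g}{1-\gamma}-P=-P_1,\qquad \frac{g}{1-\gamma}-P=\frac{\gamma g}{1-\gamma}-P_0 .
\]
Non-negative utility as $z\to0$ gives $P_0\le0$. Hence $P_1=P_0-\gamma g/(1-\gamma)<0$, and her expected payment $(P_0+P_1)/2$ is negative.
\end{proof}

\section{Limits of Dominant Strategies}
\label{sec:limits}

The index theorem itself depends on geometric discounting~\cite{bf} and on a single slot. We now show that so does the incentive guarantee, whatever the payments. The mechanisms in this section are arbitrary and may be randomized. All advertisers in the examples value only finitely many impressions, so a large cap would cost nothing.

\begin{theorem}
\label{thm:limits}
In each of the following settings there is a $\delta>0$ such that no mechanism with the stated property obtains a fraction $1-\delta$ of the optimal welfare on every instance.
\begin{enumerate}
\item There is one slot, and round $t$ has weight $w_t$ in place of $\gamma^t$, where $(w_t)$ strictly decreases to $0$ and is not geometric. The mechanism is robustly truthful.
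\item There are $K\ge2$ identical slots, an advertisement occupies at most one slot per round, and $\gamma_j=\gamma\in(0,1)$. The mechanism is robustly truthful.
\item There is one slot and $\gamma_j=\gamma\in(0,1)$. Advertisers have private signals and see the rounds of their own impressions. The prescribed strategies are optimal against all reactive strategies.
\end{enumerate}
\end{theorem}
\begin{proof}
Let advertiser $j$ want two impressions, which are always clicked and are worth $\theta=(a,b)$. Fix a behavior of the rivals. Let $x(\theta)$ be the vector of expected weights of the rounds in which her two impressions are shown. Adding the incentive constraints of two types gives the standard monotonicity condition~\cite{rochet}:
\begin{equation}
\label{eq:mon}
(\theta-\theta')\cdot\big(x(\theta)-x(\theta')\big)\ge0 .
\end{equation}
In each example, the only uncertainty is one fair coin in a rival's path. For the two types we use, the optimal policy reaches finitely many states before $j$ is finished, and has a unique optimal action in each. A mechanism with ratio $1-\delta$ must take all these actions with probability $1-O(\delta)$, conditional on either side of the coin. It therefore suffices to show that the optimal policies violate~\eqref{eq:mon} strictly.

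In the first two parts we use the following observation. Suppose that near some type $\theta_0$ the optimum is one of two policies, which tie at $\theta_0$. Let $\Delta_1$ and $\Delta_2$ be the differences between their weight vectors for $j$ on the two sides of the coin. The first policy is then better at $\theta_0+d$ exactly when $(\Delta_1+\Delta_2)\cdot d>0$. If $\Delta_1$ and $\Delta_2$ are linearly independent, there is a small such $d$ with $\Delta_1\cdot d<0$. The types $\theta_0\pm d$ then violate~\eqref{eq:mon} on the first side of the coin.

\medskip\noindent{\em Part 1.}
Let $u_t=w_t-w_{t+1}>0$. If $u_tu_{t+2}=u_{t+1}^2$ for all $t$, then $(u_t)$ is geometric, and so is $(w_t)$. Fix a $t$ where this equality fails. A rival $k$ has $t$ impressions of very large value, which therefore fill the first $t$ rounds. Renumber the remaining rounds from $0$, so that $u_0u_2\ne u_1^2$. His next impression is worth $0$, and reveals whether he has one more, worth $1$; this has probability $1/2$. Consider two policies:
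\begin{itemize}
\item Finish $j$ and then $k$. The value is $aw_0+bw_1+w_3/2$.
\item Finish $k$ and then $j$. The value is $w_1/2+a(w_1+w_2)/2+b(w_2+w_3)/2$.
\end{itemize}
At $a=0$ they tie at $b^*=(u_1+u_2)/(2u_1+u_2)\in(0,1)$, and every other policy is strictly worse there. Indeed, idling is wasteful. Starting with $j,k$ yields at most $w_2/2+b^*(w_2+w_3)/2$. If we start with $k$ and his last impression exists, showing it at once yields $w_1+b^*w_3$, which exceeds both $w_2+b^*w_3$ and $b^*w_2+w_3$. So we may take for $\theta_0$ a nearby tie with $a>0$. The differences $\Delta_1=(u_0,u_1)$ and $\Delta_2=(u_0+u_1,u_1+u_2)$ are independent because $u_0u_2\ne u_1^2$.

\medskip\noindent{\em Part 2.}
Fill $K-2$ slots with rivals who each have three impressions of very large value. Another rival has one such impression and, with probability $1/2$, a second. A last rival $k$ has a single impression worth $1$. Let $b<1$. One slot is free in round $0$.

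If it goes to $j$, then $k$ is shown in round $1$, and $j$'s second impression is shown in round $1$ or $2$ according to the coin. The value to $j$ and $k$ is $a+\gamma+b(\gamma+\gamma^2)/2$. If it goes to $k$, then $j$ is shown in rounds $1$ and $2$, for a value of $1+a\gamma+b\gamma^2$. These tie at $\theta_0=(1-\gamma/4,\,1/2)$. The differences $\Delta_1=(1-\gamma,\gamma-\gamma^2)$ and $\Delta_2=(1-\gamma,0)$ are independent.

\medskip\noindent{\em Part 3.}
A rival's first impression is worth $1$. After it, he privately learns whether a second is worth $1/2$ or $0$, with equal probability. Let $\theta=(1+\eta,\,1/4)$ and $\theta'=(1-\eta,\,1/8)$, where $0<\eta<\gamma^2/16$. The optimal policy shows the impressions in decreasing order of value. So the rival is first shown in round $1$ under $\theta$, and in round $0$ under $\theta'$.

Let the rival follow his prescribed strategy, but pretend to have seen the value $1/2$ exactly when his first impression falls in round $1$. Then $x(\theta)=(1,\gamma^3)$ and $x(\theta')=(\gamma,\gamma^2)$. The left side of~\eqref{eq:mon} is $(1-\gamma)(2\eta-\gamma^2/8)<0$.
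\end{proof}

\paragraph{A finite horizon.}
The obstruction also appears in the click model. Take two rounds and no discounting. Advertiser $j$ has CTR $1$ and value $z$. Rivals $k$ and $l$ have values $20$ and $34$. Their CTRs are $1$ with probabilities $1/2$ and $1/4$ respectively, and $0$ otherwise. For $z\in[11,13]$, starting with $j$, $k$ or $l$ yields $2z$, $20+z/2$ or $17+3z/4$. So the optimum starts with $k$ when $z=11$, and with $l$ when $z=13$. If the true CTRs of $k$ and $l$ are $0$ and $1$, then $j$ gets a click at the lower value and none at the higher value. No payments can make this truthful.

\section{Multi-Slot Auction}
\label{sec:multi}

Suppose there are $K$ identical slots, $\gamma_j=\gamma$ and $q=0$. Assign each advertiser to a slot independently and uniformly at random, and run a separate trailing-price auction for each slot. We compare this with the best $K$-slot policy under the same cap, which may move advertisements between slots freely. The upper bound below is Whittle's Lagrangian relaxation~\cite{whittle88}, and the product formula for a single slot goes back to~\cite{whittle80,weber}.

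\begin{theorem}
\label{thm:multi}
The index strategy is robustly truthful for every assignment. The expected welfare is at least $1-1/e$ times that of the best $K$-slot policy.
\end{theorem}
\begin{proof}
Truthfulness is Theorem~\ref{thm:main}. Let $\tau_j(\lambda)$ be the number of impressions until $j$'s Gittins index is first at most $\lambda$. Put $x_j(\lambda)=1-\E[\gamma^{\tau_j(\lambda)}]$ and $S(\lambda)=\sum_jx_j(\lambda)$, which is non-increasing in $\lambda$.

Fix any $K$-slot policy and any $\mu\ge0$. Consider $j$'s discounted gain $r-\mu$ summed over her impressions before round $t$, plus $\gamma^tV_j(h,\mu)$ at her current history $h$. This is a supermartingale, since $C_j\le V_j$ when she is shown and $\gamma V_j\le V_j$ when she is not. Her expected total gain is therefore at most $V_j(h_0,\mu)$, which by~\eqref{eq:slope} equals $\int_\mu^\infty x_j(\lambda)\,d\lambda/(1-\gamma)$. At most $K$ advertisements are shown in a round, so $(1-\gamma)$ times the welfare of the policy is at most $K\mu+\int_\mu^\infty S(\lambda)\,d\lambda$. For $\mu=\inf\{\lambda\ge0:S(\lambda)\le K\}$, this bound equals
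\[
\int_0^\infty\min\{K,S(\lambda)\}\,d\lambda .
\]

Now consider a slot of our auction that is assigned the set $A$ of advertisers. Its winning standing bid exceeds $\lambda$ in exactly the first $\sum_{j\in A}\tau_j(\lambda)$ rounds. By~\eqref{eq:welfare} and independence, $(1-\gamma)$ times its expected welfare is
\[
\int_0^\infty\Big(1-\prod_{j\in A}\big(1-x_j(\lambda)\big)\Big)\,d\lambda .
\]
Averaging over $A$ and summing over the slots, the integrand becomes
\[
K\Big(1-\prod_j\big(1-x_j(\lambda)/K\big)\Big)\ \ge\ K\big(1-e^{-S(\lambda)/K}\big)\ \ge\ (1-1/e)\min\{K,S(\lambda)\}.
\]
\end{proof}

\section{Conclusion}

For a single slot with geometric discounting, private priors and forward-looking advertisers do not force a choice between optimal learning and dominant strategies. It is enough to price each impression by the bids that trail it. Under this price, the bidding index of Goel and Munagala is optimal without the semi-myopic assumption, and the auctioneer needs no model of the bidders. The costs are delayed settlement and a cap on impressions, which can be exchanged for entry fees. Some loss of welfare is unavoidable with other discount sequences, with several slots, or with reactive rivals who have private signals. We have not determined the best ratios in these cases. We also leave open slots of unequal quality and advertisers who arrive over time.

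\end{document}
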